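# EVERY CONNECTED COMMUTATIVE HOPF ALGEBRA OVER ℚ OF COUNTABLE DIMENSION IS AN INCIDENCE HOPF ALGEBRA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to isomorphism, the commutative Hopf algebras of countable dimension in characteristic zero that are incidence Hopf algebras in the sense of Rota and Schmitt. They are exactly the connected ones defined over $\mathbb Q$. In particular, every unipotent algebraic group over $\mathbb Q$ is the group of multiplicative functions on a hereditary family of finite posets. Moreover, every such Hopf algebra is obtained from a monoidal decomposition space by identifying basis elements. An integral version of the theorem covers free noncommutative Hopf algebras as well.

## Introduction

Doubilet, Rota, and Stanley [DRS] and Joni and Rota [JR] proposed that the coalgebras of combinatorics should be understood through intervals in posets, taken up to a notion of type. Haiman and Schmitt [HS] and Schmitt [Sch] developed this into the theory of incidence Hopf algebras. Its input is a hereditary family of finite posets with a Hopf relation. Its output is a connected Hopf algebra whose structure constants count elements of posets.

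Gálvez, Kock, and Tonks [GKT1] enlarged the framework to decomposition spaces, and suggested in [GKT2] that it should account for essentially all combinatorial Hopf algebras. The evidence for this expectation consists of classes of examples, among them the hereditary species treated by Carlier [Car] and the directed hereditary species of Cebrian and Forero [CF]. Cebrian and Forero remark that the expectation is hard to formulate as a theorem. On the poset side, Chapoton and Livernet [CL] studied incidence Hopf algebras coming from operads, and Einziger [Ein] gave an antipode formula for arbitrary hereditary families. Work of Stern and Gödicke, recalled in [HKS], identifies decomposition spaces with coalgebras in spans. To apply it to a Hopf algebra one must already have lifted the structure constants to sets.

All these results start from combinatorial data. We ask the opposite question: which abstract Hopf algebras have a combinatorial origin? In the commutative case, the obvious necessary conditions turn out to be sufficient.

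**Theorem A.** *Let $H$ be a commutative Hopf algebra of at most countable dimension over a field of characteristic zero. Then $H$ is isomorphic to the incidence Hopf algebra of a hereditary family of finite posets if and only if $H$ is connected and defined over $\mathbb Q$.*

We deduce this from a statement over the integers.

**Theorem B.** *Every weighted Hopf algebra without gaps (Definition 1.2) is an incidence Hopf algebra over $\mathbb Z$. This includes every connected graded Hopf algebra over $\mathbb Z$ that is polynomial or free on homogeneous generators, with a finite non-zero number of generators in each positive degree.*

We know of no earlier converse to Schmitt's construction. It is classical that a unipotent group embeds in a group of unitriangular matrices. This labels the intervals of a chain by elements of $H$, compatibly with the coproduct. The labels, however, are arbitrary linear combinations, and an incidence Hopf algebra requires every label to be a basis element.

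We repair the labels one length at a time, by gluing in products of posets and changing the generators of $H$. With infinitely many generators there is a further difficulty. One choice of generators in low weight must serve infinitely many posets, whose short intervals could be arbitrarily large. Most of the paper is devoted to preventing this. We use ideas from bounded-geometry topology [CT, CDMW, MW], and the outcome is analogous to Hastings's weight reduction for chain complexes [Has].

The theorems concern isomorphism classes, so the basis is constructed rather than prescribed. They also use Hopf relations coarser than isomorphism of posets. Thus they establish the expectation of [GKT2] for connected commutative Hopf algebras when a reduction step is allowed (Corollary 6.3). We do not decide whether that step can always be removed.

### Organisation of the paper

In Section 1 we recall incidence Hopf algebras and introduce weights. In Section 2 we study posets labelled by arbitrary elements of $H$, which we call marked posets. Section 3 contains a lemma on filling simplicial cycles. We use it in Section 4 to represent all generators of $H$ by marked posets with uniformly bounded short intervals (4.4). In Section 5 we turn the labels into monomials and prove Theorems A and B. Section 6 treats unipotent groups and decomposition spaces.

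## 1. Preliminaries

**1.1. Incidence Hopf algebras.** We follow [Sch]. A *hereditary family* is a class $\mathcal P$ of finite posets with least element $\hat0$ and greatest element $\hat1$, closed under subintervals and cartesian products. A *Hopf relation* is an equivalence relation $\sim$ on $\mathcal P$ such that:

1. if $P\sim Q$, there is a bijection $p\mapsto p'$ from $P$ to $Q$ with $[\hat0,p]\sim[\hat0,p']$ and $[p,\hat1]\sim[p',\hat1]$;
2. $\sim$ is a congruence for the product;
3. $P\times Q\sim Q\times P\sim P$ whenever $|Q|=1$.

The *incidence Hopf algebra* is the monoid algebra of $\mathcal P/{\sim}$, with
$$\Delta(P)=\sum_{p\in P}[\hat0,p]\otimes[p,\hat1].$$
It is defined over $\mathbb Z$. The filtration by height shows that it is *connected*, that is, its coradical is spanned by $1$.

We write $\bar H=\ker\varepsilon$, and $\bar\Delta h=\Delta h-h\otimes1-1\otimes h$ for $h\in\bar H$. The antipode is $S$.

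**Definition 1.2.** A *weighted Hopf algebra* is a Hopf algebra $H$ over $\mathbb Z$ which as an algebra is $\mathbb Z[Y]$ or $\mathbb Z\langle Y\rangle$, where $Y=\bigsqcup_{k\ge1}Y_k\subset\bar H$ and each $Y_k$ is finite, subject to the following condition. Give the elements of $Y_k$ weight $k$, let $F_k$ be the span of the monomials of weight at most $k$, and put $\bar F_k=F_k\cap\bar H$. Then
$$\bar\Delta y\in\sum_{a+b=k}\bar F_a\otimes\bar F_b\qquad(y\in Y_k).$$
It is *without gaps* if $Y_{k+1}\ne\emptyset$ implies $Y_k\ne\emptyset$.

The $F_k$ form a Hopf filtration by free abelian groups of finite rank, and $\bar F_k=0$ for $k\le0$. We write $\|h\|$ for the sum of the absolute values of the coefficients of $h$ in the monomial basis.

**Lemma 1.3.** *Every connected commutative Hopf algebra $H$ over $\mathbb Q$ of at most countable dimension is obtained by extension of scalars from a weighted Hopf algebra without gaps.*

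*Proof.* For the coradical filtration, $\operatorname{gr}H$ is a connected graded commutative Hopf algebra whose primitive elements lie in degree $1$ [Swe]. By the Hopf–Leray theorem [MM] it is polynomial on homogeneous generators. Lift them to $Y\subset\bar H$, weighted by degree. Then $H=\mathbb Q[Y]$, the condition on $\bar\Delta$ holds over $\mathbb Q$, and $Y_1$ is a basis of the primitive elements.

Suppose $Y_1$ is finite. The graded dual of $\operatorname{gr}H$ is then the enveloping algebra of a graded Lie algebra $\mathfrak n$ generated in degree $1$, with $\dim\mathfrak n_k=|Y_k|$. Hence each $Y_k$ is finite and there are no gaps.

If $Y_1$ is infinite, we assign new weights. List $Y$ so that each $y$ comes after the generators occurring in $\bar\Delta y$. On reaching a generator $y$ that has no new weight yet, give it a weight larger than all those used so far, and at least the total weight of each term of $\bar\Delta y$. Give the skipped values to primitive generators that have no new weight yet. In the end there is exactly one generator of each weight.

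Finally, in order of increasing weight, multiply each generator by a positive integer so that its coproduct has integer coefficients. The subring $\mathbb Z[Y]$ is the required Hopf algebra. ∎

From now on $H$ is a weighted Hopf algebra. Commutativity will not be used.

## 2. Marked posets

**Definition 2.1.** A *marked poset* is a finite poset $P$ with a strictly increasing *rank* $\rho:P\to\mathbb Z$ and *labels* $\lambda(p,q)\in H$ for $p\le q$. We require $\lambda(p,p)=1$, $\lambda(p,q)\in\bar F_{\rho(q)-\rho(p)}$ for $p<q$, and
$$\Delta\lambda(p,q)=\sum_{p\le r\le q}\lambda(p,r)\otimes\lambda(r,q).\tag{1}$$
It is *pointed* if it has a least element $\hat0$, of rank $0$. A *marked interval* is a pointed marked poset with a greatest element.

Labels may be zero. The *length* of $[p,q]$ is $\rho(q)-\rho(p)$. Its *size* is the larger of its cardinality and the maximal norm of a label in it. A class of marked posets is *bounded* if, for each $m$, the intervals of length at most $m$ in its members have bounded size. Equivalently, there are finitely many such intervals up to isomorphism and shift of rank.

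Convex subposets of marked posets are marked. So are products, with ranks added and labels multiplied. The group $\mathbb ZP$ is a right $H$-comodule under $q\mapsto\sum_{p\le q}p\otimes\lambda(p,q)$, and products correspond to tensor products with the diagonal coaction.

**2.2. Running example, part I.** Let $H=\mathbb Z[a,b,c]$, where $a,b$ are primitive of weight $1$, and $c$ has weight $2$ with $\bar\Delta c=a\otimes b-b\otimes a$. Take the diamond $\hat0<p,q<\hat1$. Label the edges through $p$ by $a,b$ and those through $q$ by $b,-a$. This gives a marked interval with label $\lambda(\hat0,\hat1)=c$.

**2.3. Presentations.** For a right comodule $M$ write the coaction as $m_{(0)}\otimes m_{(1)}=m\otimes1+\bar\gamma(m)$. We use the first differentials of the cobar complex $M\otimes\bar H^{\otimes\bullet}$:
$$\delta(m\otimes a)=\bar\gamma(m)\otimes a-m\otimes\bar\Delta a,$$
$$\delta(m\otimes a\otimes b)=\bar\gamma(m)\otimes a\otimes b-m\otimes\bar\Delta a\otimes b+m\otimes a\otimes\bar\Delta b.$$

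Fix $n\geq 1$. The *depth* of an element $p$ of a marked poset is $n-\rho(p)$. A cochain is *admissible* if its coefficient at each $p$ has total weight at most the depth of $p$. The map $\delta$ preserves admissibility.

An *$n$-presentation* of $h\in\bar F_n$ is a pair $(V,w)$. Here $V$ is a pointed marked poset with all ranks less than $n$, and $w=\sum v\otimes w(v)$ is an admissible 1-cocycle with $w(\hat0)=h$. The cocycle condition says precisely that adjoining a top element of rank $n$, with $\lambda(v,\hat1)=w(v)$, gives a marked interval. The *load* of $p\in V$ is $\sum_{q\ge p}\|w(q)\|$.

**2.4. Envelopes.** An *envelope of order $n$* is a pointed marked poset $J$ with a comodule map $\varphi:F_n\to\mathbb ZJ$ such that $\varphi(1)=\hat0$ and, for $k\le n$, the group $\varphi(\bar F_k)$ lies in the span of the elements of rank $1,\dots,k$. We put $\bar J=J\smallsetminus\{\hat0\}$. A point is an envelope of order $0$.

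We need the standard untwisting map from the theory of Hopf modules [Swe]:
$$\Psi:M\otimes H\to M\otimes H,\qquad\Psi(m\otimes a)=m_{(0)}\otimes S(m_{(1)})a.$$
It is a comodule map when the source has the coaction of its second factor and the target has the diagonal coaction. It satisfies $\Psi(m_{(0)}\otimes m_{(1)})=m\otimes1$.

**Lemma 2.5.** *Let $(J,\varphi)$ be an envelope of order $n-1$.*

1. *Every $h\in\bar F_n$ has an $n$-presentation on $\{p\in J:\rho(p)<n\}$.*
2. *Suppose that each generator $y$ of weight at most $n$ is the label of a marked interval $K_y$ of length $\operatorname{wt}y$. For each monomial $b\ne1$ of weight at most $n$, let $K_b$ be the corresponding product of the $K_y$. Let $U$ be the union of the $K_b$ with their least elements identified. Then $U\times J$ is an envelope of order $n$.*

*Proof.* (1) By coassociativity, $1\otimes h+\bar\Delta h$ is a cocycle in $F_{n-1}\otimes\bar H$. Apply $\varphi\otimes\mathrm{id}$.

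(2) Define a linear map $s:F_n\to\mathbb ZU$ by sending $1$ to $\hat0$ and $b$ to the top of $K_b$. Then
$$\psi(a)=\Psi\big(s(a_{(1)})\otimes a_{(2)}\big)$$
is a comodule map $F_n\to\mathbb ZU\otimes H$, with $\psi(1)=\hat0\otimes1$. For $a\in\bar F_k$, the coefficient of $\hat0$ in $\psi(a)$ is $S(a_{(1)})a_{(2)}=0$. The coefficient of $p\ne\hat0$ lies in $F_{k-\rho(p)}\subset F_{n-1}$. Hence $(\mathrm{id}\otimes\varphi)\psi$ is defined and has the required properties. ∎

Let $M$ be a marked poset and $c$ a 1-cochain on $M\times\bar J$. Its coboundary in $M\times J$ has two parts. One is its coboundary $\delta c$ in $M\times\bar J$. The other is a 2-cochain $\theta c$ on $M\times\{\hat0\}=M$.

**Lemma 2.6.** *Suppose that all elements of $M$ have depth at most $L$, and let $(J,\varphi)$ be an envelope of order $L-1$. The formula*
$$\eta(m\otimes a\otimes b)=m_{(0)}\otimes\varphi\big(S(m_{(1)})a\big)\otimes b$$
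*sends admissible 2-cochains on $M$ to admissible 1-cochains on $M\times\bar J$. If $\delta e=0$, then $\delta\eta e=0$ and $\theta\eta e=e$.*

*Proof.* Take $b$ to be a monomial. In the term belonging to $m'\le m$, the argument of $\varphi$ lies in $\bar F_k$ with $k=\operatorname{depth}(m')-\operatorname{wt}b\le L-1$. This proves the first statement.

Write $e=\sum m\otimes a\otimes b$. In the cobar complex of $\mathbb ZM\otimes H$ we have
$$\delta\sum\Psi(m\otimes a)\otimes b=(\Psi\otimes\mathrm{id}\otimes\mathrm{id})\sum\big(m\otimes1\otimes a\otimes b+m\otimes\bar\Delta a\otimes b-m\otimes a\otimes\bar\Delta b\big).$$
If $\delta e=0$, the sum on the right equals $\sum m_{(0)}\otimes m_{(1)}\otimes a\otimes b$. The result is therefore $\sum(m\otimes1)\otimes a\otimes b$. This identity takes place in the subcomodule $\mathbb ZM\otimes F_{L-1}$, and applying $\varphi$ gives the second statement. ∎

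## 3. Fillings of bounded degree

Let $\Omega$ be the simplicial complex of all non-empty finite subsets of a countably infinite set, and let $C_j$ be its group of oriented integral $j$-chains. We use the augmented complex, so a $0$-cycle has coefficient sum zero. The *mass* and the *degree* of a chain $z$ are
$$|z|=\sum_\sigma|z_\sigma|,\qquad\deg z=\max_\omega\sum_{\sigma\ni\omega}|z_\sigma|,$$
where $\omega$ runs over the vertices.

The next lemma is of a familiar kind (compare [CT, CDMW, MW]). We include a proof of the form we need.

**Lemma 3.1.** *For all $j$ and $a$ there is a number $f_j(a)$ such that every $j$-cycle of degree at most $a$ is the boundary of a chain of degree at most $f_j(a)$.*

*Proof.* Here "bounded" means bounded in terms of $j$ and $a$. Suppose $g$ is a simplicial map between disjoint subcomplexes of $\Omega$, with bounded fibres on vertices. For a cycle $z$ of bounded degree in its source, the usual prism operator gives a chain of bounded degree with boundary $z-gz$. We shall add up such prisms along a sequence of pairwise disjoint complexes, each used at most twice. The sum then has bounded degree, however long the sequence is.

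Let $z$ be the given cycle and $Z$ its support, which has bounded valence. Let $Z_t$ be the $2^t$-fold edgewise subdivision of $Z$ [EG], with subdivided cycle $z_t$. The complexes $Z_t$ have uniformly bounded valence and simplices of diameter $O(2^{-t})$. Sending each vertex of $Z_{t+1}$ to a vertex of its carrier in $Z_t$ is a simplicial map with bounded fibres, and it takes $z_{t+1}$ to $z_t$. By the first paragraph, it suffices to fill one $z_t$.

Colour the vertices of $Z$ properly with a bounded number of colours. Send a vertex $v$ to $(e_{\operatorname{col}(v)},u_v)\in\mathbb R^N$, where the $e_i$ are standard basis vectors and the $u_v$ are in general position in the unit ball of $\mathbb R^{2j+1}$. Let $g:|Z|\to\mathbb R^N$ be the linear extension. The dimension $N$ is bounded, $g$ is bi-Lipschitz with bounded constants on each simplex, and disjoint simplices have disjoint images.

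Let $G$ be the standard triangulation of $\mathbb R^N$, scaled by a sufficiently large bounded multiple of $2^{-t}$. Then $g$ has a simplicial approximation $g':Z_t\to G$. Each fibre of $g'$ is mapped by $g$ into a ball of radius $O(2^{-t})$. For large $t$, the simplices of $Z$ whose images meet such a ball intersect pairwise, so their number is bounded. Each of them contributes a bounded number of vertices of $Z_t$ to the fibre. Thus $g'$ has bounded fibres, and it suffices to fill $x=g'z_t$, a cycle in $G$ with bounded coefficients.

Choose a finite integral chain $B$ in $G$ with $\partial B=x$, and an integer $R\geq1$ bounding the absolute values of its coefficients. Put $B_i=\lfloor iB/R\rfloor$, coefficient by coefficient, and $x_i=\partial(B-B_i)$ for $0\le i\le R$. Then $x_0=x$ and $x_R=0$. The formula
$$x_i=(1-i/R)\,x+\partial(iB/R-B_i)$$
shows that the $x_i$ have bounded coefficients. Moreover $x_i-x_{i+1}=\partial(B_{i+1}-B_i)$, and $B_{i+1}-B_i$ has coefficients in $\{0,\pm1\}$. Place $B_{i+1}-B_i$ in an $i$th copy of $G$, and join the copies $i$ and $i+1$ by the prism on $x_{i+1}$. The sum is a filling of $x$ of bounded degree. ∎

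We take $f_j$ increasing. A *standard filling* of a $j$-cycle $z$ is one of least mass among those of degree at most $f_j(\deg z)$. Up to renaming vertices there are only finitely many $j$-cycles of a given mass. So the mass of a standard filling is bounded in terms of $j$ and $|z|$. Its vertices outside the support of $z$ can be renamed at will.

## 4. Bounded families of marked intervals

The presentations of Lemma 2.5 can have very large loads near the top. We reduce these loads by distributing the cocycle over many copies of the upper part of the poset. The resulting errors are cancelled by elements indexed by higher simplices.

**Construction 4.1.** Let $V$ be a pointed marked poset with ranks less than $n$. Let $1\le L<n$, and let $J$ be an envelope of order $L-1$. Write $V=D\sqcup T$, where $T$ consists of the elements of depth at most $L$, and put $M_j=T\times\bar J^{\,j}$. Orient the simplices of $\Omega$, giving vertices the positive orientation.

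The *thickening* of $V$ consists of the elements of $D$ and the pairs $(\sigma,m)$, where $\sigma$ is a $j$-simplex and $m=(v,r_1,\dots,r_j)\in M_j$. The rank of $(\sigma,m)$ is that of $m$. The order extends that of $D$ by

- $d\le(\sigma,v,r_1,\dots,r_j)$ if $d\le v$;
- $(\tau,v',r'_1,\dots,r'_i)\le(\sigma,v,r_1,\dots,r_j)$ if $\tau\subset\sigma$, $v'\le v$, and $r'_t\le r_t$ for $t\le i$.

The labels on $D$ are those of $V$. We put
$$\lambda(d,(\omega,v))=\lambda(d,v),\qquad\lambda((\sigma,m'),(\sigma,m))=\lambda(m',m),$$
$$\lambda((\tau,m'),(\sigma,m))=[\sigma:\tau]\,\lambda((m',\hat0),m).$$
Here $\omega$ is a vertex, $\tau$ is a facet of $\sigma$ with incidence number $[\sigma:\tau]$, and the last label is computed in $M_{j-1}\times J$. All remaining labels are zero.

**Lemma 4.2.** *Every finite down-closed subset of the thickening is a marked poset. Each of its intervals of length $m$ is either a copy, up to signs of labels, of an interval of $V$ or $J$, or has size bounded in terms of $m$ and the sizes of the intervals of $V$ and $J$ of length less than $m$.*

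*Proof.* We check (1), first for $(\tau,m')\le(\sigma,m'')$ with $\dim\sigma=j$. If $\tau$ has codimension $0$ or $1$ in $\sigma$, it is (1) for $M_j$ or for $M_{j-1}\times J$. In codimension $2$ the terms cancel because $\partial\partial=0$. In higher codimension all terms vanish.

Now take $d\le(\sigma,m'')$. If $j=0$, the equation is (1) for $V$. If $j=1$, the two endpoints of $\sigma$ give opposite contributions. If $j\ge2$, all terms vanish.

An interval between two pairs is built from the faces between $\tau$ and $\sigma$ and from the intervals
$$[v',v],\qquad[r'_t,r_t]\ \ (t\le i),\qquad[\hat0,r_t]\ \ (i<t\le j).$$
Their lengths add up to $m$, so at most $m$ of them are non-trivial, and $j-i\le m$. If two are non-trivial, all are shorter than $m$, which gives the bound. If only one is non-trivial, the interval is a copy of it up to signs.

An interval from $d$ to $(\sigma,v,r_1,\dots,r_j)$ is a copy of $[d,v]$ if $j=0$. Otherwise $j<m$, and it is built from the faces of $\sigma$ and the shorter intervals $[d,v]$ and $[\hat0,r_t]$. Intervals in $D$ are intervals of $V$. ∎

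**Proposition 4.3.** *In the situation of 4.1, let $(V,w)$ be an $n$-presentation of $h\ne0$. Let $\beta_m$ bound the sizes of the intervals of $V$ of length at most $m$. There is an $n$-presentation $(W,w')$ of $h$, with $W$ a finite down-closed subset of the thickening, such that:*

1. *the load of every element of depth at most $L$ is bounded in terms of $L$, $\beta_{L-1}$ and the envelope;*
2. *every element of depth $m>L$ lies in $D$, and its load is bounded in terms of $m$, $\beta_{m-1}$, the envelope, and its load in $(V,w)$.*

*These bounds do not depend on $n$.*

*Proof.* We proceed in two steps: first we construct the cocycle, and then we estimate its loads.

*The cocycle.* We define admissible cochains $c_j\in C_j\otimes\mathbb ZM_j\otimes\bar H$. Such a cochain is a family of chains $c_j(v,r,b)$, indexed by $v\in T$, $r\in\bar J^{\,j}$ and monomials $b\neq1$. The maps $\delta,\eta,\theta$ act on the last factors, so they commute with $\partial$ and with the augmentation.

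If $b$ has coefficient $\pm N$ in $w(v)$, let $c_0(v,b)$ be $\pm$ the sum of $N$ vertices. Choose all these vertices distinct, as $v$ and $b$ vary. The augmentation of $c_0$ is $w|_T$.

Given $c_j$, put $z_j=\eta\delta c_j$. We claim that each $z_j(v,r,b)$ is a cycle. For $j=0$, the augmentation of $z_0$ is $\eta\delta(w|_T)$. This vanishes because $T$ is up-closed, so that $w|_T$ is a cocycle on $T$.

Let $c_{j+1}(v,r,b)$ be a standard filling of $-z_j(v,r,b)$. Choose its additional vertices to be unused so far, and different for different indices. Then $\partial c_{j+1}=-z_j$, and Lemma 2.6 gives
$$\partial z_{j+1}=\eta\delta\,\partial c_{j+1}=-\eta\,\delta\eta(\delta c_j)=0.$$
This proves the claim inductively. Admissible cochains on $M_j$ vanish for $j\ge L$, so the process stops.

Put $w'=w|_D+\sum_jc_j$. The component of its coboundary on $D$ equals that of $\delta w$, because $c_0$ has augmentation $w|_T$. So it vanishes. The component on the pairs $(\sigma,m)$ with $\dim\sigma=j$ is
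$$\delta c_j+\theta\partial c_{j+1}=\delta c_j-\theta\eta\delta c_j=0,$$
again by Lemma 2.6. Let $W$ be the down-closure of the support of $w'$. Since $\hat0\in D$, the pair $(W,w')$ is a presentation of $h$.

*The loads.* For a family of chains $c$, and for $p\in D$, put
$$\kappa(c)=\max_{v_0\in T,\ \omega}\ \sum_{v\ge v_0}\sum_{r,b}\sum_{\sigma\ni\omega}|c(v,r,b)_\sigma|,\qquad\nu_p(c)=\sum_{v\in T,\ v\ge p}\ \sum_{r,b}|c(v,r,b)|.$$
We have $\kappa(c_0)\le1$, and $\nu_p(c_0)$ is at most the load of $p$ in $(V,w)$.

Each $z_j(v,r,b)$ is an integral combination of chains $c_j(v',r',b')$ with $v'\ge v$. The coefficients involve only three things: the marked interval $[v,v']$, which has length less than $L$; the envelope; and the structure maps of $H$ on $F_L$. So for fixed $v$ and $(v',r',b')$, their absolute values summed over $(r,b)$ are at most a constant $A$, depending only on $L$, $\beta_{L-1}$ and the envelope.

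In the sums defining $\kappa$ and $\nu_p$, a given $v'$ is reached from at most $|[v_0,v']|$, respectively $|[p,v']|$, elements $v$. Hence, for $p$ of depth $m$,
$$\kappa(z_j)\le A\beta_{L-1}\,\kappa(c_j),\qquad\nu_p(z_j)\le A\beta_{m-1}\,\nu_p(c_j).$$

Every cycle $z_j(v,r,b)$ has degree at most $\kappa(z_j)$. Fix $v_0$. A previously used vertex belongs to at most $\kappa(z_j)$ of the cycles with $v\ge v_0$, and hence to at most that many of their fillings. A new vertex belongs to just one filling. Therefore
$$\kappa(c_{j+1})\le\kappa(z_j)\,f_j(\kappa(z_j)).$$
Likewise, at most $\nu_p(z_j)$ of the cycles with $v\ge p$ are non-zero, and each has mass at most $\nu_p(z_j)$. Since the fillings are standard, $\nu_p(c_{j+1})$ is bounded in terms of $j$ and $\nu_p(z_j)$.

There are at most $L$ steps. The load of a pair $(\tau,v_0,r_1,\dots,r_i)$ is at most $\sum_j\kappa(c_j)$, which gives (1). The load of $p\in D$ is at most its old load plus $\sum_j\nu_p(c_j)$, which gives (2). ∎

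**Theorem 4.4.** *There is a bounded family of marked intervals $(K_y)_{y\in Y}$ such that $K_y$ has length $\operatorname{wt}y$ and label $y$.*

*Proof.* We construct the $K_y$ by increasing weight, together with envelopes $J_n$ of order $n$. Let $J_0$ be a point, and suppose that $J_0,\dots,J_{n-1}$ are given.

For $y\in Y_n$, take the presentation of Lemma 2.5(1). Apply Proposition 4.3 successively with
$$L=n-1,\ n-2,\ \dots,\ 1,$$
using $J_{L-1}$ each time. Restrict to the down-closure of the support and adjoin a top element. This is $K_y$. Then define $J_n$ by Lemma 2.5(2).

Consider all the marked posets produced in this way: the underlying posets of the successive presentations, the $K_y$, their products, the unions $U$, and the $J_n$. Let $\beta_m$ be the supremum of the sizes of their intervals of length at most $m$. We prove by induction that $\beta_m$ is finite. We have $\beta_0=1$. Suppose $\beta_{m-1}<\infty$.

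First consider an interval $[p,\hat1]$ of length $m$ in some $K_y$ of weight $n>m$. After the step $L=m$, all loads at depth $m$ are bounded by part (1) of Proposition 4.3. Only $m-1$ steps follow, and part (2) applies to each of them. So the final load $\mu$ of $p$ is bounded in terms of $m$, $\beta_{m-1}$ and $J_0,\dots,J_{m-1}$, independently of $y$. Every element of $[p,\hat1)$ lies below an element of the support. Thus $[p,\hat1]$ has at most $1+\mu\beta_{m-1}$ elements, and its labels have norm at most $\max(\mu,\beta_{m-1})$.

Only finitely many $K_y$ have length $m$. Every other interval of length $m$ is either a copy, up to signs, of an interval in a poset constructed earlier, or has size bounded in terms of $m$ and $\beta_{m-1}$. This is clear for products, unions and down-closed subsets, and for thickenings it is Lemma 4.2. Copying does not change size, so $\beta_m<\infty$. ∎

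**Remark 4.5.** In an incidence Hopf algebra, all intervals of a given type have the same number of elements. A uniform bound of this kind is therefore forced by the conclusion of Theorem B.

## 5. From marked intervals to hereditary families

The following operation is a Baer sum carried out on posets.

**Construction 5.1.** Let $[p,q]$ be an interval of length $k\ge1$ in a marked interval $P$, and let $I$ be a marked interval of length $k$. Put $D=[\hat0,p]$, $U=[q,\hat1]$ and
$$Q=D\times I\times U,$$
with ranks shifted by $-\rho(q)$. Identify $d\in D$ with $(d,\hat0,q)$ and $u\in U$ with $(p,\hat1,u)$. These identifications respect ranks, and the labels within $D$ and within $U$.

Let $P'$ be the union of $P$ and $Q$ along $D\cup U$. In both posets $D$ is down-closed, $U$ is up-closed, and $D<U$. So the union of the two orders is already transitive. For $d\in D$ and $u\in U$, put
$$\lambda'(d,u)=\lambda_P(d,u)+\lambda_Q(d,u)=\lambda_P(d,u)+\lambda(d,p)\,\lambda_I(\hat0,\hat1)\,\lambda(q,u),$$
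and keep all other labels.

Equation (1) for $(d,u)$ is the sum of the corresponding equations in $P$ and $Q$. Every other interval lies in $P$ or in $Q$ and is unchanged. Hence $P'$ is a marked interval. We say that it is obtained by *attaching $I$ at $[p,q]$*.

**5.2. Running example, part II.** In the diamond of 2.2, attach at $[q,\hat1]$ two copies of the two-element chain labelled $a$. The label $-a$ becomes $a$, and two new middle elements appear, each with edge labels $a,b$. All edge labels are now generators. The top label is $c^\sharp=c+2ab$, and indeed $\bar\Delta c^\sharp=3\,a\otimes b+b\otimes a$.

Fix $k\geq1$. A *lower monomial* is a monomial other than $1$, of weight at most $k$, in the generators of weight less than $k$. A marked interval is *$k$-good* if all its intervals of length less than $k$ are labelled by monomials.

**Lemma 5.3.** *Let $\mathcal K$ be a bounded class of $k$-good marked intervals, and let $A\subset\bar F_k$ contain the lower monomials. Let $\mathcal I$ be a finite set of $k$-good marked intervals of length $k$ with labels in $A$. Suppose that, for each label $h\notin A$ of an interval of length $k$ in a member of $\mathcal K$, we have chosen a finite list from $\mathcal I$ whose labels, added to $h$, give an element of $A$.*

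*Then finitely many attachments turn each member of $\mathcal K$ into a $k$-good marked interval in which all intervals of length $k$ have labels in $A$. The resulting class is bounded.*

*Proof.* Call an interval *bad* if it has length $k$ and its label is not in $A$. A *move* attaches the chosen list at a bad interval $[p,q]$.

Among the old intervals of length at most $k$, only $[p,q]$ changes, and it ceases to be bad. A new interval of length at most $k$ lies in one of the products $Q=D\times I\times U$. Either it is a copy of an interval in one factor, or it is a product of at least two non-trivial shorter intervals. In the second case its label is a lower monomial. So $k$-goodness is preserved, and every new bad interval is a copy of a bad interval of $D$ or $U$.

*Every sequence of moves terminates.* A *string* is a sequence of bad intervals $[p_1,q_1],\dots,[p_t,q_t]$ with $q_i\le p_{i+1}$. Let $s$ be the largest number of terms of a string containing $[p,q]$ before the move.

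After the move, the endpoints of a string form a chain, so they lie in the old poset or in a single product $Q$. A string in $Q$ projects to a string in $D$ and a string in $U$. Joining these through $[p,q]$ gives an old string with one more term. Thus strings in $Q$ have fewer than $s$ terms.

The move therefore decreases the number of strings with $s$ terms, and creates no strings with $s$ or more terms. The number of terms is bounded by the length of the whole interval, which does not change. Lexicographic induction proves termination.

Only finitely many moves are possible at each step. By König's lemma, a given marked interval has only finitely many descendants under moves.

*The result is bounded.* A move at $[p,q]$ acts on a subinterval $[a,b]$ as the same move if $a\le p<q\le b$, and otherwise leaves it unchanged. Let $\mathcal E_m$ be the set of isomorphism types of intervals of length at most $m$ that occur at any time, in any member of $\mathcal K$ or of $\mathcal I$.

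When a new interval is created, it is either a copy of an existing interval or a product of at most three shorter ones. So every element of $\mathcal E_m$ is a descendant of one of the following:

- an interval of length at most $m$ in an original member of $\mathcal K$ or $\mathcal I$;
- a product of at most three elements of $\mathcal E_{m-1}$.

By induction on $m$, the set $\mathcal E_m$ is finite. ∎

**5.4. Proof of Theorem B.** Start with the family of Theorem 4.4 and put $K_y^+=K_y$. Define $K_y^-$ by negating the labels $\lambda(p,\hat1)$ with $p\ne\hat1$. We shall modify these intervals and the generators in stages, so that the following holds at the beginning of stage $k$.

1. Each generator $y$ of weight less than $k$ is the label of a marked interval $I_y$ of length $\operatorname{wt}y$, all of whose intervals are labelled by monomials.
2. The $K_y^\pm$ with $\operatorname{wt}y\ge k$ form a bounded class of $k$-good marked intervals. The interval $K_y^\pm$ has length $\operatorname{wt}y$, and its label is $\pm y$ plus a polynomial in generators of smaller weight.

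This holds for $k=1$. If $Y_k=\emptyset$, we have finished, since there are no gaps. Otherwise fix $y_0\in Y_k$. Every $h\in\bar F_k$ is uniquely the sum of a combination $\operatorname{lead}(h)$ of elements of $Y_k$ and a combination of lower monomials. We apply Lemma 5.3 three times to the $K_y^\pm$ of weight greater than $k$.

*First application.* Let $A$ consist of the lower monomials and all $h$ with $\operatorname{lead}(h)\in\pm Y_k$. At an interval with label $h\notin A$, attach copies of the $K_y^\pm$, $y\in Y_k$, so that the leading part becomes $y_0$.

*Second application.* Let $A$ consist of the lower monomials and all $h$ with $\operatorname{lead}(h)\in Y_k$. The remaining bad labels have leading part $-y$ for some $y\in Y_k$. At each of them attach two copies of $K_y^+$.

*Third application.* Add the $K_y^+$ with $y\in Y_k$ to the class. By boundedness, only finitely many labels occur on intervals of length $k$. Each is a lower monomial or has leading part in $Y_k$. For $y\in Y_k$ put
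$$y^\sharp=y+N\sum_{b\text{ lower monomial}}b.$$
Choose $N$ so large that $y^\sharp-h$ is a non-negative combination of lower monomials for every occurring label $h$ with $\operatorname{lead}(h)=y$.

Each lower monomial is the label of a product of the intervals in (1). Raising the rank of its top element to $k$ makes this product a $k$-good marked interval of length $k$. So Lemma 5.3 applies with $A$ consisting of the lower monomials and the $y^\sharp$.

Now replace each $y\in Y_k$ by $y^\sharp$. This triangular change of generators preserves the filtration. Take $I_{y^\sharp}$ to be the modified $K_y^+$. The intervals of weight greater than $k$ are now $(k+1)$-good and form a bounded class.

An attachment in such an interval, of length $n>k$, changes its label by $\lambda(\hat0,p)\lambda_I(\hat0,\hat1)\lambda(q,\hat1)$. This is a product of elements of $F_{n-1}$, so it involves only generators of weight less than $n$. Thus (1) and (2) hold for $k+1$.

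Each generator is changed only once. We obtain a new set $Y$ of polynomial, respectively free, generators and marked intervals $I_y$ labelled entirely by monomials. Take the $I_y$ pairwise disjoint, and let $\mathcal P$ consist of all finite products of their subintervals. This is a hereditary family, and each member has a well-defined monomial label. Declare two members equivalent when their labels agree.

Labels are multiplicative, and the label is $1$ exactly on one-element posets. This gives conditions (2) and (3) of 1.1. If $P$ and $Q$ have the same label, then equation (1) gives
$$\sum_{p\in P}\lambda(\hat0,p)\otimes\lambda(p,\hat1)=\sum_{q\in Q}\lambda(\hat0,q)\otimes\lambda(q,\hat1).$$
Tensor products of monomials are linearly independent, so the two sums have the same terms with the same multiplicities. This gives the bijection required in condition (1) of 1.1.

Every monomial occurs as a label. The labelling is therefore a bijection between bases, and it respects products and coproducts. It is an isomorphism from the incidence Hopf algebra of $(\mathcal P,\sim)$ onto $H$. ∎

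**5.5. Proof of Theorem A.** The conditions are necessary by 1.1. Conversely, a rational form of a connected Hopf algebra is connected. Apply Lemma 1.3 and Theorem B to a rational form, and extend scalars. ∎

## 6. Unipotent groups and decomposition spaces

A character of an incidence Hopf algebra is a function on $\mathcal P/{\sim}$ that takes products to products and one-element posets to $1$. These *multiplicative functions* form an affine group scheme under convolution.

**Corollary 6.1.** *An affine algebraic group over $\mathbb Q$ is the group of multiplicative functions of a commutative incidence Hopf algebra if and only if it is unipotent. In particular, every finite-dimensional nilpotent Lie algebra over $\mathbb Q$ is the Lie algebra of such a group.*

*Proof.* An affine algebraic group is unipotent exactly when its coordinate Hopf algebra is connected as a coalgebra. Apply Theorem A. The second statement follows from the correspondence between unipotent groups and nilpotent Lie algebras in characteristic zero. ∎

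**Example 6.2.** The Hopf algebra of quasisymmetric functions is polynomial over $\mathbb Z$ [Haz], and the Malvenuto–Reutenauer Hopf algebra of permutations is free over $\mathbb Z$ [PR]. Each has a finite non-zero number of generators in every positive degree. By Theorem B, both are incidence Hopf algebras over $\mathbb Z$, although in their usual bases a product of basis elements is a sum of several basis elements.

Call $H$ a *reduction* of a monoidal decomposition space $X$ if it has a basis and a bialgebra surjection from the incidence bialgebra of $X$ taking basis elements to basis elements.

**Corollary 6.3.** *For a commutative Hopf algebra $H$ over $\mathbb Q$ of at most countable dimension, the following are equivalent.*

1. *$H$ is connected.*
2. *$H$ is the incidence Hopf algebra of a hereditary family of finite posets.*
3. *$H$ is connected and is a reduction of a monoidal decomposition space.*

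*Proof.* Theorem A gives the equivalence of (1) and (2), and (3) implies (1). Assume (1), and let $P$ be the disjoint union of the posets $I_y$ from 5.4. Apply the free symmetric monoidal groupoid functor $\mathsf S$ to the nerve of $P$. Since $\mathsf S$ preserves homotopy pullbacks, the result is a Segal space, and hence a decomposition space. It is monoidal under disjoint union of families (see [GKT1, §9] and [CF, §§1, 3]).

Its incidence bialgebra is the polynomial algebra on the intervals of $P$. By equation (1), the labelling extends to a bialgebra surjection onto $H$, and this takes monomials to monomials. ∎

**Remark 6.4.** Decomposition spaces provide natural models in prescribed bases, together with further structure such as the comodule bialgebras of [Car, CF]. Theorem A shows that, up to isomorphism, they produce no connected commutative Hopf algebra of countable dimension beyond those of Rota and Schmitt. In our construction, two intervals with the same label need not be isomorphic. Whether they can always be made isomorphic as labelled posets, which would remove the reduction in Corollary 6.3, remains open.
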